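\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Psidel}{\Psi(-\Delta)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp thresholds for a nonlocal logistic equation]
{Global multiplicity and sharp thresholds for a nonlocal logistic equation with harvesting}
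\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the positive steady states of a logistic equation with harvesting whose diffusion is a Bernstein function of the Laplacian. Biswas and Modasiya showed that there are exactly two of them when the growth rate is close to the principal eigenvalue and the harvesting rate is small. We remove the restriction on the harvesting rate. The solutions form a single ordered arc, there are at least two for every subcritical harvesting rate, and under a convexity condition, which cannot be dropped, there are exactly two. This holds in an explicit range of growth rates, on every bounded open set, and without scaling conditions on the operator. For constant yield harvesting we find the optimal range of growth rates valid for all competition terms. For the homogeneous equation in a ball, under the usual scaling conditions, the exact count holds if and only if the growth rate does not exceed the second eigenvalue.
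\end{abstract}

\keywords{Bernstein functions of the Laplacian, semipositone problems, exact multiplicity, anti-maximum principle, global bifurcation}
\subjclass[2020]{Primary: 35R11, 35B32. Secondary: 35B50, 35J61, 92D25}

\maketitle

\section{\bf Introduction}

The Fisher--KPP equation describes a population that diffuses, reproduces and competes for resources. Suppose that the habitat $D$ has hostile surroundings and that the population is harvested at a fixed yield. The steady states then solve
$$-\Delta u=au-u^2-c\,h(x)\quad\text{in } D,\qquad u=0\quad\text{on }\partial D.$$
The reaction term is negative at $u=0$, so positivity of solutions does not follow from the maximum principle. For $a$ slightly above the principal eigenvalue, Oruganti, Shi and Shivaji \cite{OSS} proved that there are exactly two positive solutions when $c$ is below a critical rate, one at that rate, and none above it. Gir\~ao \cite{G} described the solution curve for $a$ up to and slightly beyond the second eigenvalue, counting also solutions that change sign.

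When individuals disperse by long jumps, the Laplacian is replaced by a nonlocal operator, and much less is known. Existence of a positive solution for the fractional Laplacian was obtained by Chhetri, Girg and Hollifield \cite{CGH}. Ambrosetti--Prodi type results, with no sign constraint, are in \cite{B,BLa}. Biswas and Modasiya \cite{BM} treated a class of operators $\Psidel$ and found a second positive solution for small $c$. The aim of this article is to count the positive solutions for all $c$, and to decide for which $a$ the count is valid.

Our method uses nonlocality in an essential way. The jump kernel is bounded below on $D\times D$, so a positive rank one operator can be added to $\Psidel$ without destroying the maximum principle. This yields an anti-maximum principle that is uniform over potentials and requires no boundary regularity.

\subsection{A brief account of $\Psidel$}
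Let
$$\Psi(s)=\beta s+\int_{(0,\infty)}(1-e^{-st})\,\Pi(\D t),\qquad \beta\geq0,\quad \int_{(0,\infty)}(1\wedge t)\,\Pi(\D t)<\infty,$$
be a Bernstein function \cite{SSV}. It is the Laplace exponent of a subordinator $\{S_t\}$. The operator $-\Psidel$ generates the process $X_t=B_{S_t}$, where $B$ is an independent Brownian motion in $\Rd$ with generator $\Delta$. The L\'evy density of $X$ is $j(|y|)$, where
$$j(r)=\int_{(0,\infty)}(4\pi t)^{-d/2}e^{-r^2/4t}\,\Pi(\D t).$$
Our only standing assumption on the operator is
\begin{equation}\label{A}\tag{A}
\Psi\text{ is unbounded and }\Pi\neq0.
\end{equation}
Then $j$ is positive and strictly decreasing. The results of \cite{BM} require the stronger condition that, for some $0<\kappa_1\le\kappa_2<1\le C$,
\begin{equation}\label{S}\tag{S}
\frac1C\Big(\frac Rr\Big)^{\kappa_1}\le\frac{\Psi(R)}{\Psi(r)}\le C\Big(\frac Rr\Big)^{\kappa_2}
\quad\text{and}\quad j(r)\le C\,j(r+1)\qquad\text{for } 1\le r\le R.
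\end{equation}
We use \eqref{S} only in Theorem~\ref{T1.4}. Fractional and relativistic Laplacians satisfy \eqref{S}. The operators $-\Delta+(-\Delta)^{\alpha/2}$ and $\log(1-\Delta)$ satisfy \eqref{A} but not \eqref{S}.

\subsection{Problem and main results}
Let $D\subset\Rd$ be any nonempty bounded open set. For $a,c>0$ we consider
\begin{equation}\label{P}
\begin{split}
\Psidel u&=au-f(x,u)-c\,h(x,u)\quad\text{in } D,\\
u&>0\quad\text{in } D,\\
u&=0\quad\text{in } D^c.
\end{split}
\end{equation}
Following \cite{BM}, we assume that $f,h:\bar D\times[0,\infty)\to[0,\infty)$ satisfy
\begin{equation}\label{F}\tag{F}
\begin{gathered}
f,\,h,\,f_s,\,h_s\text{ are continuous},\qquad f(x,0)=f_s(x,0)=0,\qquad \max_{\bar D}h(\cdot,0)>0,\\
\frac{\partial}{\partial s}\Big[\frac{f(x,s)}s\Big]>0\ \text{ for } s>0,\qquad \lim_{s\to\infty}\inf_{x\in D}\frac{f(x,s)}s=\infty.
\end{gathered}
\end{equation}
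For constant yield harvesting, $h=h(x)$, we allow any $0\lneq h\in L^\infty(D)$. Convexity of $f$ always refers to the variable $s$.

Let $\tau$ be the first exit time of $X$ from $D$, and let
$$\cG g(x)=\mathbb E_x\Big[\int_0^\tau g(X_t)\,\D t\Big],\qquad x\in D,$$
be the Green operator. A \emph{solution} of \eqref{P} is a bounded function $u$, positive in $D$ and zero outside, such that $u=\cG(au-f(\cdot,u)-ch(\cdot,u))$ in $D$. If \eqref{S} holds and $D$ is $\cC^{1,1}$, these are the viscosity solutions used in \cite{BM}; see \cite[Section~2]{BM}. A solution is \emph{stable} if the principal eigenvalue of $\Psidel-a+f_s(\cdot,u)+ch_s(\cdot,u)$ is positive, and \emph{unstable} otherwise.

Let $\lambda_1<\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $\Psidel$ in $D$, and let $\varphi_1>0$ be the principal eigenfunction with $\sup\varphi_1=1$. There is no solution for $a\le\lambda_1$. For $a>\lambda_1$ and $c=0$ there is exactly one, denoted by $v_a$ (see Lemma~\ref{L3.3}). Put
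$$\kappa=j(\diam D),\qquad c_\circ=\sup\{c>0:\ \eqref{P}\text{ has a solution}\}.$$
The statement we are after is
\begin{equation}\label{E}\tag{E}
\begin{gathered}
0<c_\circ<\infty,\text{ and \eqref{P} has exactly two solutions for } 0<c<c_\circ,\\
\text{exactly one for } c=c_\circ,\text{ and none for } c>c_\circ.
\end{gathered}
\end{equation}
Our first result describes all solutions for all values of $c$.

\begin{theorem}\label{T1.1}
There is $\delta>0$ such that the following hold for $a\in(\lambda_1,\lambda_1+\delta)$.
\begin{itemize}
\item[(i)] There is a $\cC^1$ curve $[0,t_*]\ni t\mapsto(c(t),u(t))\in\RR\times L^\infty(D)$ from $(0,0)$ to $(0,v_a)$ whose points with $0<t<t_*$ are precisely the pairs $(c,u)$ with $c>0$ that solve \eqref{P}. Moreover, $u(t)$ is strictly increasing in $t$ at every point of $D$.
\item[(ii)] We have $0<c_\circ<\infty$. There are at least two solutions for every $c\in(0,c_\circ)$, exactly two for small $c$, and at least one for $c=c_\circ$.
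\item[(iii)] If $f(x,\cdot)+ch(x,\cdot)$ is strictly convex on $[0,\sup v_a]$ for all $x\in D$ and $c\in(0,c_\circ]$, then \eqref{E} holds. For $c<c_\circ$ the larger solution is stable and the smaller one is unstable.
\end{itemize}
More precisely, let
$$K=\sup v_a,\quad \eta=\int_D\varphi_1(x)\min_{0\le s\le K}h(x,s)\,\D x,\quad h_0=\sup_{D\times[0,K]}h,\quad h_1=\sup_{D\times[0,K]}(h_s)^-.$$
Then \textup{(i)--(iii)} hold whenever $\eta>0$ and
\begin{equation}\label{delta}
0<a-\lambda_1<\frac{\kappa\,\eta^2}{h_0\,(\eta+h_1K|D|)}.
\end{equation}
\end{theorem}

\begin{corollary}\label{C1.1}
Suppose that $f_{ss}$ and $h_{ss}$ are continuous and that $f_{ss}(\cdot,0)>0$ in $\bar D$, as is the case for $f=b(x)s^2$ with $b>0$ in $\bar D$. Then \eqref{E} holds for all $a>\lambda_1$ sufficiently close to $\lambda_1$.
\end{corollary}

The closest earlier result is \cite[Theorem~1.2]{BM}. There the second solution and the exact count are obtained only for small $c$, with a non-explicit $\delta$, under \eqref{S} and in $\cC^{1,1}$ domains, and the case $c=c_\circ$ is not treated. The fold described by \eqref{E} goes back to Ambrosetti and Prodi \cite{AP}, and the idea of parametrizing solutions by a linear functional to Berger and Podolak \cite{BP}. The difficulty here is to keep the whole curve positive.

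Next we ask how large $a$ can be. For $0\lneq g\in L^\infty(D)$ consider the linear problem
\begin{equation}\label{lin}
\Psidel w=m(x)w-\gamma g\quad\text{in } D,\qquad w=0\quad\text{in } D^c,
\end{equation}
and define
$$\Lambda(g)=\inf\Big\{\esssup_D m:\ m\in L^\infty(D),\ \eqref{lin}\text{ has a bounded sign-changing solution for some }\gamma\in\RR\Big\}.$$
This number, which does not involve $f$, is the exact threshold. Below, $\cE$ is the quadratic form of $\Psidel$ and $\cF_D$ is its Dirichlet form domain (see Section~\ref{S2}).

\begin{theorem}\label{T1.2}
Let $h=h(x)$. Then
\begin{equation}\label{bounds}
\lambda_1+\frac{\kappa\int_Dh\varphi_1}{\norm h_{L^\infty}}\ \le\ \Lambda(h)\ \le\ \min\Big\{\cE(w,w):\ w\in\cF_D,\ \int_Dw^2=1,\ \int_Dhw=0\Big\}\ \le\ \lambda_2,
\end{equation}
and the following hold.
\begin{itemize}
\item[(i)] Let $\lambda_1<a\le\Lambda(h)$. For every $f$ satisfying \eqref{F} there are at least two solutions for each $c\in(0,c_\circ)$. If $f$ is strictly convex, then \eqref{E} holds.
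\item[(ii)] Let $a>\Lambda(h)$. Then there are $p>1$ and a smooth $b>0$ on $\bar D$ such that, for $f=b(x)s^p$, problem \eqref{P} has exactly one solution for some $c\in(0,c_\circ)$.
\item[(iii)] The infimum of $\Lambda(h)$ over $0\lneq h\in\cC_c^\infty(D)$ equals $\lambda_1$.
\end{itemize}
\end{theorem}

Thus \eqref{E} holds for all strictly convex $f$ if and only if $\lambda_1<a\le\Lambda(h)$, and no $\delta$ works for all $f$ and $h$ at once. The other half of \eqref{E}, that there are at most two solutions, has its own sharp threshold and does need convexity.

\begin{theorem}\label{T1.3}
Let $h=h(x)$.
\begin{itemize}
\item[(i)] If $a\le\lambda_2$ and $f$ is strictly convex, then \eqref{P} has at most two solutions, for every $h$ and $c$.
\item[(ii)] If $a>\lambda_2$ and $f=s^2$, then there is $h$ such that \eqref{P} has at least three solutions for $c=1$.
\item[(iii)] For every $h$ and every $N\in\mathbb N$ there are $f=f(s)$ satisfying \eqref{F} and sequences $a_n\downarrow\lambda_1$, $c_n>0$ such that \eqref{P} has at least $N$ solutions for $(a,c)=(a_n,c_n)$.
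\end{itemize}
\end{theorem}

Part (i) is the classical Ambrosetti--Prodi argument (cf.\ \cite{G}), included for comparison with (ii). For the Laplacian and $a>\lambda_2$, additional solutions were found in \cite{G}, but without the requirement of positivity.

Our last result identifies the optimal range for the homogeneous model in a ball.

\begin{theorem}\label{T1.4}
Assume \eqref{S}. Let $D$ be a ball, let $h\equiv1$, and let $f=f(s)$ be strictly convex. Then \eqref{E} holds if and only if $\lambda_1<a\le\lambda_2$. For $a>\lambda_2$ the solution is unique for all small $c>0$.
\end{theorem}

For the Laplacian, concave semipositone problems in a ball were studied by ODE methods in \cite{CGS}. Such methods are not available here. We do not determine the optimal range for an individual $f$ on a general set, nor the number of solutions in a ball when $a>\lambda_2$ and $c$ is not small.

Section~\ref{S2} contains the linear theory, including the anti-maximum principle. Theorems~\ref{T1.1}--\ref{T1.3} are proved in Section~\ref{S3}, and Theorem~\ref{T1.4} in Section~\ref{S4}.

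\section{Preliminaries}\label{S2}

From now on $L=\Psidel$ and $\norm\cdot$ is the $L^\infty$ norm. Integrals without a domain are over $D$, and functions on $D$ are extended by zero.

Since $\Psi$ is unbounded, $S_t>0$ almost surely for $t>0$, and so $X_t-X_0$ has a density $p_t$. Let $P^D_tg(x)=\mathbb E_x[g(X_t)\Ind_{\{t<\tau\}}]$. We have $P^D_11\le\mathbb P_0(|X_1|\le\diam D)<1$, so $\sup_D P_t^D1$ decays exponentially. Hence $\cG=\int_0^\infty P_t^D\,\D t$ is bounded on $L^\infty(D)$, and
$$\zeta:=\cG1$$
is bounded and positive at every point of $D$.

We use standard facts on parts of Dirichlet forms \cite[Section~4.4]{FOT}. The semigroup $P_t^D$ is symmetric on $L^2(D)$. Its form is
$$\cE(w,\phi)=\beta\int_{\Rd}\nabla w\cdot\nabla\phi+\frac12\iint_{\Rd\times\Rd}(w(x)-w(y))(\phi(x)-\phi(y))\,j(|x-y|)\,\D x\,\D y$$
on the closure $\cF_D$ of $\cC_c^\infty(D)$. For $g\in L^2(D)$, the function $\cG g$ is the unique $w\in\cF_D$ with $\cE(w,\phi)=\int g\phi$ for all $\phi\in\cF_D$. As $\Psi(|\xi|^2)\to\infty$ and $D$ is bounded, the embedding $\cF_D\subset L^2(D)$ is compact by the Kolmogorov--Riesz theorem. Nonlocality enters through the inequality
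\begin{equation}\label{cross}
\cE(w^+,w^-)=-\iint w^+(x)w^-(y)j(|x-y|)\,\D x\,\D y\le-\kappa\int w^+\int w^-,\qquad w\in\cF_D.
\end{equation}

We work in the Banach space $\cX=\cG(L^\infty(D))$, with $L\cG g=g$ and norm $\norm{Lw}$. Elements of $\cX$ are defined at every point and satisfy $|P_t^Dw-w|\le t\norm{Lw}$. So an inequality between them that holds a.e.\ holds everywhere. We write $w\gg0$ if $w\ge\varepsilon\zeta$ for some $\varepsilon>0$. Since $|w|\le\norm{Lw}\,\zeta$, the set $\{w\gg0\}$ is open in $\cX$.

\begin{lemma}\label{L2.1}
\begin{itemize}
\item[(i)] If $g_n\to g$ weakly$^*$ in $L^\infty(D)$, then $\cG g_n\to\cG g$ uniformly. In particular, the embedding $\cX\subset L^\infty(D)$ is compact.
\item[(ii)] If $m,g\in L^\infty(D)$ and $w\in L^2(D)$ satisfies $w=\cG(mw+g)$, then $w\in\cX$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may take $g=0$. For $t>0$ the functions $k_n=P_t^Dg_n$ are uniformly bounded and tend to $0$ pointwise, because $X_t$ has a density. For every $N$,
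$$|P_{2t}^Dg_n|\le p_t*|k_n|\le N\int|k_n|+\norm{k_n}\int_{\{p_t>N\}}p_t.$$
So $P^D_{2t}g_n\to0$ uniformly. Now integrate in $t$ and use dominated convergence.

(ii) Let $Az=z-\cG(mz)$, and let $Z$ be the kernel of $A$ in $L^2(D)$. The map $z\mapsto mz$ is injective on $Z$, and by symmetry of $\cG$ the space $mZ$ annihilates $A(L^2(D))$. By (i), $A$ is Fredholm of index zero on $L^\infty(D)$, where its kernel is contained in $Z$. Counting dimensions, we see that $Z\subset L^\infty(D)$ and that $A(L^\infty(D))$ is the full annihilator of $mZ$ in $L^\infty(D)$. This annihilator contains $Aw=\cG g$. Thus $w$ differs from a bounded function by an element of $Z$, so it is bounded and lies in $\cX$.
\end{proof}

The following maximum principle is the basis of the article.

\begin{lemma}\label{L2.2}
For $M\ge0$ the operator $A_Mw=Lw+Mw+\kappa\int w$ is an isomorphism from $\cX$ onto $L^\infty(D)$, and $A_Mw\ge0$ implies $w\ge0$.
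\end{lemma}

\begin{proof}
If $A_Mw\ge0$, then testing with $w^-$ and using \eqref{cross} gives
$$\cE(w^-,w^-)\le\cE(w^+,w^-)+\kappa\int w^+\int w^-\le0.$$
So $w\ge0$. In particular $A_M$ is injective. It is a compact perturbation of $L$, hence bijective.
\end{proof}

We deduce a substitute for Hopf's lemma. Lower bounds by the mean exit time on arbitrary open sets are known from the study of intrinsic ultracontractivity \cite{Gr,Ku}.

\begin{lemma}\label{L2.3}
For every $M\ge0$ there is $C$ such that the following hold for $0\le w\in\cX$.
\begin{itemize}
\item[(i)] If $Lw\ge-Mw-\theta$ with a constant $\theta\le\kappa\int w$, then $Cw\ge(\kappa\int w-\theta)\,\zeta$.
\item[(ii)] If $Lw\le Mw$, then $\norm w\le C\int w\zeta$.
\item[(iii)] If $|Lw|\le Mw$, then $Cw\ge\norm w\,\zeta$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) we have $A_Mw\ge\kappa\int w-\theta$, so Lemma~\ref{L2.2} gives the claim with $C=\norm{A_M\zeta}$. If (ii) fails, there are $w_n\geq0$ with $Lw_n\le Mw_n$, $\norm{w_n}=1$ and $w_n\to0$ in measure. Then $1\le M\norm{\cG w_n}\to0$ by Lemma~\ref{L2.1}, which is absurd. Part (iii) follows from (i) and (ii).
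\end{proof}

For $m\in L^\infty(D)$ let $\mu_1(m)\le\mu_2(m)\le\cdots$ be the eigenvalues of $L-m$ in $L^2(D)$. They depend continuously on $m$. By Lemma~\ref{L2.1}, the eigenfunctions lie in $\cX$, and $L-m:\cX\to L^\infty(D)$ is invertible unless $0$ is an eigenvalue.

\begin{lemma}\label{L2.4}
\begin{itemize}
\item[(i)] The eigenvalue $\mu_1(m)$ is simple and has an eigenfunction $\psi\gg0$. Eigenfunctions of the other eigenvalues change sign. If $m\lneq m'$, then $\mu_1(m)>\mu_1(m')$.
\item[(ii)] If $\mu_1(m)>0$, $w\in\cX$ and $(L-m)w\ge0$, then $w\ge0$.
\item[(iii)] If $m<\lambda_2$ a.e., then $\mu_2(m)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{cross}, replacing a sign-changing $w$ by $|w|$ strictly lowers the Rayleigh quotient. So every first eigenfunction has one sign, and $\pm\psi\gg0$ by Lemma~\ref{L2.3}. The rest of (i) follows from orthogonality and from using $\psi$ as a trial function for $m'$. For (ii), test with $w^-$. For (iii), the span of the first two eigenfunctions of $L-m$ contains some $z\ne0$ orthogonal to $\varphi_1$, and $\cE(z,z)\ge\lambda_2\int z^2>\int mz^2$.
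\end{proof}

We can now prove the anti-maximum principle.

\begin{theorem}\label{T2.1}
Let $0\lneq g\in L^\infty(D)$ and $\Lambda=\Lambda(g)$.
\begin{itemize}
\item[(i)] We have $\lambda_1+\kappa\norm g^{-1}\int g\varphi_1\le\Lambda\le\lambda_2$.
\item[(ii)] Let $m\in L^\infty(D)$ satisfy $m<\Lambda$ a.e., and let $0\neq w\in\cX$ solve \eqref{lin} for some $\gamma\in\RR$. Then $w\gg0$ or $-w\gg0$.
\item[(iii)] If $a>\Lambda$, there is $m\in L^\infty(D)$ with $\esssup m<a$ and $\mu_1(m)<0$ such that $LW=mW-g$ has no solution $0\le W\in\cX$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) A second eigenfunction, with $m=\lambda_2$ and $\gamma=0$, gives the upper bound. For the lower bound we normalize $\norm g=1$. Let $w$ solve \eqref{lin} with $\esssup m<\lambda_1+\kappa\int g\varphi_1$. With $M=\norm m$, the operator
$$Tz(x)=(m(x)+M)z(x)+\kappa\int\big(1-g(x)\varphi_1(y)\big)z(y)\,\D y$$
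preserves positivity, and
$$A_Mw=Tw+\sigma g,\qquad\text{where }\ \sigma=\kappa\int w\varphi_1-\gamma.$$
Replacing $(w,\gamma)$ by $(-w,-\gamma)$ if necessary, we assume $\sigma\ge0$. Let $z=A_M^{-1}T(w^-)$. Lemma~\ref{L2.2} gives $z\ge0$ and $w\ge-z$, so $w^-\le z$. Hence $A_Mz\le Tz$, that is,
$$Lz+\kappa g\int z\varphi_1\le mz.$$
Testing with $\varphi_1$, we get $(\lambda_1+\kappa\int g\varphi_1)\int z\varphi_1\le\int mz\varphi_1$. Therefore $z=0$ and $w\ge0$.

(ii) {\bf Step 1.} We claim that if $m<\lambda_2$ a.e.\ and \eqref{lin} has a sign-changing solution $w$, then
\begin{equation}\label{inv}
\mu_1(m)<0<\mu_2(m),\quad\text{and}\quad (m-L)^{-1}g\ \text{ changes sign}.
\end{equation}
We may assume $\gamma\ge0$. Testing with $w^+$ and using \eqref{cross}, we find $\cE(w^+,w^+)<\int m(w^+)^2$, so $\mu_1(m)<0$. Also $\mu_2(m)>0$ by Lemma~\ref{L2.4}. Thus $m-L$ is invertible and $w=\gamma(m-L)^{-1}g$, which proves \eqref{inv}.

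In this situation $(m-\varepsilon-L)^{-1}g$ also changes sign for small $\varepsilon>0$, and so $\Lambda<\esssup m$. Consequently, if $m<\Lambda$ a.e., no solution of \eqref{lin} changes sign.

{\bf Step 2.} By Step 1 we may assume $w\gneq0$. For $r>0$ put
$$U=\{w>r\}\cap\{m<\Lambda-r\},\qquad m_0=m\Ind_{\{w>0\}\setminus U}.$$
As $r\to0$ we have $m_0\to0$ a.e. By Lemma~\ref{L2.1} we can fix $r$ with $|U|>0$ and $\norm{\cG|m_0|}<1$. Then $\mu_1(m_0)>0$, since otherwise the principal eigenfunction would satisfy $\psi\le\norm\psi\,\cG|m_0|$. Let $z=(L-m_0)^{-1}\Ind_U$. Lemmas~\ref{L2.4}(ii) and \ref{L2.3}(i) give $z\gg0$.

For small $\varepsilon>0$ the function $w-\varepsilon z$ exceeds $r/2$ on $U$. Since $mw=m_0w$ outside $U$, it solves \eqref{lin} with the same $\gamma$ and with the potential
$$m_\varepsilon=m_0\quad\text{in } D\setminus U,\qquad m_\varepsilon=\frac{mw-\varepsilon}{w-\varepsilon z}\quad\text{in } U.$$
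On $U$ we have $m_\varepsilon\to m$ uniformly. As $\Lambda>0$, it follows that $m_\varepsilon<\Lambda$ a.e.\ in $D$ for small $\varepsilon$. By Step 1, $w-\varepsilon z$ does not change sign. Hence $w\ge\varepsilon z\gg0$.

(iii) If $\Lambda<\lambda_2$, choose $m$ with $\esssup m<a\wedge\lambda_2$ that admits a sign-changing solution, and apply \eqref{inv}.

Suppose that $\Lambda=\lambda_2$. Take a second eigenfunction $\varphi_2$ with $\int g\varphi_2\le0$, and $0<\varepsilon<(a-\lambda_2)\wedge(\lambda_2-\lambda_1)$. Let $m=\lambda_2+\varepsilon$ on $\{\varphi_2>0\}$ and $m=\lambda_2-\varepsilon$ elsewhere. Then $\mu_1(m)<0$. If $LW=mW-g$ and $W\ge0$, testing with $\varphi_2$ gives
$$\varepsilon\int W|\varphi_2|=\int g\varphi_2\le0.$$
So $W=0$ a.e.\ on $\{\varphi_2\ne0\}$, and therefore $LW=(\lambda_2-\varepsilon)W-g$. Since $W\ne0$, part (ii) gives $W\gg0$, a contradiction.
\end{proof}

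\begin{remark}
The anti-maximum principle is due to Cl\'ement and Peletier \cite{CP}, and its range for the Laplacian is estimated in \cite{FHT}. For nonlocal operators in smooth domains it was proved in \cite{BLb,DQ}. Part (i) contains a lower bound for $\lambda_2-\lambda_1$ in terms of $j(\diam D)$. For stable processes, a spectral gap bound on arbitrary bounded open sets was given by Kwa\'snicki \cite{Kw}.
\end{remark}

\section{Proof of Theorems \ref{T1.1}, \ref{T1.2} and \ref{T1.3}}\label{S3}

We write $f(u)$ for $f(\cdot,u)$, and similarly for $h$. By \eqref{F}, $f_s(x,s)>f(x,s)/s>0$ for $s>0$. If $0\le u\in\cX$ satisfies
\begin{equation}\label{eq}
Lu=au-f(u)-ch(u),
\end{equation}
then testing with $\varphi_1$ gives
\begin{equation}\label{test}
c\int h(u)\varphi_1=\int\big((a-\lambda_1)u-f(u)\big)\varphi_1.
\end{equation}
In particular, \eqref{P} has no solution for $a\le\lambda_1$. We assume $a>\lambda_1$ from now on.

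The first three lemmas adapt the comparison and monotone iteration arguments of \cite[Section~3]{BM} to the present setting.

\begin{lemma}\label{L3.1}
Let $u,v\in\cX$ satisfy $u\ge0$, $v\gg0$, $Lu\le au-f(u)$ and $Lv\ge av-f(v)$. Then $u\le v$.
\end{lemma}

\begin{proof}
Let $\varrho=\max\{t\le1:tu\le v\}$, which is positive, and suppose $\varrho<1$. Then $w=v-\varrho u\ge0$ satisfies, for some $M$,
$$Lw\ge-Mw+\varrho f(u)-f(\varrho u).$$
Here $\varrho f(u)-f(\varrho u)\ge0$, with strict inequality where $u>0$. So $w\ne0$, and $w\gg0$ by Lemma~\ref{L2.3}(i). This contradicts the maximality of $\varrho$.
\end{proof}

\begin{lemma}\label{L3.2}
Let $\norm m\le M$ and $\mu_1(m)\le-2\mu<0$. There is $\phi\in\cX$ with $\zeta\le\phi\le R$ and $L\phi\le(m-\mu)\phi-1$, where $R$ depends on $m$ only through $M$ and $\mu$.
\end{lemma}

\begin{proof}
Let $\psi$ be the positive principal eigenfunction of $L-m$ with $\norm\psi=1$. Since $|\mu_1(m)|\le M$, Lemma~\ref{L2.3}(iii) gives $\zeta\le C\psi$ with $C=C(M)$. Take $\phi=R\psi-\zeta$ with $R=C(2+M/\mu)$. Then $\phi\ge\zeta$ and $L\phi-(m-\mu)\phi\le-\mu R\psi-1+M\zeta\le-1$.
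\end{proof}

Define
$$\Sigma=\{(c,u)\in[0,\infty)\times\cX:\ u\ge0\text{ and \eqref{eq} holds}\}.$$
By a \emph{subsolution} we mean a function $0\le u\in\cX$ that satisfies \eqref{eq} with $\le$ in place of $=$. Recall $K$ and $\eta$ from Theorem~\ref{T1.1}.

\begin{lemma}\label{L3.3}
\begin{itemize}
\item[(i)] For $c=0$, equation \eqref{eq} has a unique solution $v_a\gneq0$. It is stable, $v_a\gg0$, and $v_a\le K_0$ for every $K_0>0$ with $f(\cdot,K_0)\ge aK_0$. Moreover, $\norm{v_a}\to0$ as $a\downarrow\lambda_1$.
\item[(ii)] Let $c\ge0$. Every subsolution lies below $v_a$. If there is a subsolution that is positive in $D$, then \eqref{P} has a maximal solution. We have $c_\circ>0$, and a maximal solution exists for every $c\in(0,c_\circ)$.
\item[(iii)] If $\eta>0$, then $\Sigma$ is compact in $\RR\times\cX$, and $c\le c^*:=(a-\lambda_1)K|D|/\eta$ on $\Sigma$.
\end{itemize}
\end{lemma}

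\begin{proof}
Fix $K_0$ as in (i) and $c\ge0$. Choose $M>0$ such that $F(x,s)=(a+M)s-f(x,s)-ch(x,s)$ is increasing on $[0,K_0]$. The map $u\mapsto(L+M)^{-1}F(u)$ preserves order on functions with values in $[0,K_0]$. It raises subsolutions, and it lowers the constant $K_0$ because $M(L+M)^{-1}1\le1$. Suppose there is a subsolution below $K_0$. Then the iterates of $K_0$ decrease to a solution of \eqref{eq} which dominates all subsolutions below $K_0$.

Take $\phi$ from Lemma~\ref{L3.2} with $m=a$ and $2\mu=a-\lambda_1$. Choose $\varepsilon>0$ so small that $\varepsilon\phi\le K_0$ and $f(\varepsilon\phi)\le\mu\varepsilon\phi$. Then $\varepsilon\phi$ is a subsolution for all small $c\ge0$. This gives $c_\circ>0$, and for $c=0$ a solution $0\ll v_a\le K_0$.

By Lemma~\ref{L3.1}, every subsolution for any $c\geq0$ lies below $v_a$. A solution for the rate $c'$ is a subsolution for each $c<c'$, so (ii) follows.

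For $c=0$, any solution $u\gneq0$ satisfies $u\gg0$ by Lemma~\ref{L2.3}, and so $u=v_a$ by Lemma~\ref{L3.1}. Stability holds because $\mu_1(a-f_s(v_a))>\mu_1(a-f(v_a)/v_a)=0$. By Lemma~\ref{L3.1}, $v_a$ decreases to a limit $v$ as $a\downarrow\lambda_1$, and the convergence is uniform by Lemma~\ref{L2.1}. From \eqref{test} we get $\int f(v)\varphi_1=0$, so $v=0$. This proves (i).

The bound in (iii) follows from \eqref{test} and $u\le K$. Thus $\Sigma$ is bounded in $\RR\times\cX$. Any sequence in $\Sigma$ has a subsequence converging in $\RR\times L^\infty(D)$, and by \eqref{eq} it converges in $\RR\times\cX$.
\end{proof}

Extend $f$ and $h$ to $s<0$ as affine functions of $s$, keeping them $\cC^1$ in $s$. Consider the $\cC^1$ map
$$\Phi:\RR\times\cX\to L^\infty(D)\times\RR,\qquad\Phi(c,u)=\Big(Lu-au+f(u)+ch(u),\ \int u\Big).$$
Its derivative is
\begin{equation}\label{DPhi}
\Phi'(c,u)(\gamma,w)=\Big(Lw-mw+\gamma h(u),\ \int w\Big),\qquad m=a-f_s(u)-ch_s(u).
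\end{equation}
This is a compact perturbation of the isomorphism $(\gamma,w)\mapsto(Lw,\gamma)$, so it is invertible whenever it is injective. The next lemma is the main step.

\begin{lemma}\label{L3.4}
Suppose that $\eta>0$ and
\begin{equation}\label{cond}
a+h_1c^*\le\Lambda(h(u))\quad\text{for all } u\in\cX\text{ with } 0\le u\le K.
\end{equation}
Let $t_*=\int v_a$. Then $(c,u)\mapsto\int u$ is a homeomorphism of $\Sigma$ onto $[0,t_*]$. Its inverse $(c(t),u(t))$ is $\cC^1$ on $(0,t_*]$ and joins $(0,0)$ to $(0,v_a)$. We have $c(t)>0$ for $0<t<t_*$, and $u(t)-u(t')\gg0$ for $t>t'$. Furthermore, the assertion of Theorem~\ref{T1.1}\textup{(iii)} holds.
\end{lemma}

\begin{proof}
{\bf Step 1.} We show that $\Sigma$ is totally ordered. Let $(c,u)$ and $(c',v)$ be distinct points of $\Sigma$. Then $w=u-v$ solves
$$Lw=mw-(c-c')h(u),\qquad m=\Big(a-\frac{f(u)-f(v)}{u-v}-c'\,\frac{h(u)-h(v)}{u-v}\Big)\Ind_{\{u\ne v\}}.$$
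As $\eta>0$, we have $h(u)\gneq0$, and so $w\ne0$. Since $f$ is strictly increasing in $s$, we have $m<a+h_1c^*\le\Lambda(h(u))$. Theorem~\ref{T2.1}(ii) gives $w\gg0$ or $-w\gg0$.

Therefore $\int u$ is injective on the compact set $\Sigma$. It maps $\Sigma$ homeomorphically onto a compact set $I\subset[0,t_*]$ containing $0$ and $t_*$. Taking $(c',v)=(0,0)$, we also see that $u\gg0$ at every other point of $\Sigma$.

{\bf Step 2.} We show that $I=[0,t_*]$. Let $(c,u)\in\Sigma$ with $t_0=\int u>0$. Then $f_s(u)>0$ in $D$, so the potential in \eqref{DPhi} satisfies $m<\Lambda(h(u))$. If $(\gamma,w)$ is in the kernel of $\Phi'(c,u)$, then $\int w=0$. Hence $w=0$ by Theorem~\ref{T2.1}(ii), and then $\gamma=0$.

The inverse function theorem now gives a $\cC^1$ curve $(c(t),u(t))$ through $(c,u)$ with $\Phi(c(t),u(t))=(0,t)$ for $t$ near $t_0$. By openness, $u(t)\gg0$. If $c(t)\le0$, then Lemma~\ref{L3.1} gives $u(t)\ge v_a$, so $t\ge t_*$. Hence $c(t)>0$ and $t\in I$ whenever $t<t_*$ is near $t_0$. Thus $I\cap(0,t_*]$ is nonempty, open and closed in $(0,t_*]$. This proves all the claims about the curve.

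{\bf Step 3.} Assume the convexity condition, and fix $c\in(0,c_\circ]$. For two solutions $u\ll v$ with this $c$, put
$$m_{u,v}=a-\frac{(f+ch)(v)-(f+ch)(u)}{v-u}.$$
Then $v-u$ is a positive element of the kernel of $L-m_{u,v}$, so $\mu_1(m_{u,v})=0$. If $u\ll v\ll z$ were three solutions, strict convexity would give $m_{u,v}>m_{v,z}$, contradicting Lemma~\ref{L2.4}(i).

So the continuous function $c(t)$ takes each positive value at most twice. It vanishes at both endpoints, and hence takes each value in $(0,c_\circ)$ exactly twice, where $c_\circ=\max c(t)$. The maximum is attained only once, since otherwise values slightly below it would be taken at least three times. This is \eqref{E}. Finally, for the two solutions $u\ll v$,
$$a-(f_s+ch_s)(v)<m_{u,v}<a-(f_s+ch_s)(u).$$
By Lemma~\ref{L2.4}(i), $v$ is stable and $u$ is unstable.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T1.1}}]
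As $a\downarrow\lambda_1$ we have $K\to0$, so the right-hand side of \eqref{delta} tends to $\kappa\int h(\cdot,0)\varphi_1/\sup h(\cdot,0)>0$. It is therefore enough to argue under \eqref{delta}. By \eqref{delta} and Theorem~\ref{T2.1}(i),
$$a+h_1c^*=\lambda_1+(a-\lambda_1)\frac{\eta+h_1K|D|}\eta<\lambda_1+\frac{\kappa\eta}{h_0}\le\Lambda(h(u))\qquad\text{for } 0\le u\le K.$$
So Lemma~\ref{L3.4} applies. Because the inequality is strict, the argument of Step 2 shows that $\Phi'(0,0)$ is invertible too. Hence the curve is $\cC^1$ on $[0,t_*]$.

Only the exact count for small $c$ remains. At $t=0$ and at $t=t_*$, the function $w=u'(t)$ satisfies $\int w=1$ and $Lw=mw-c'(t)h(u(t))$, with $m$ as in \eqref{DPhi}. So $w\gg0$ by Theorem~\ref{T2.1}(ii), and $c'(t)=0$ would imply $\mu_1(m)=0$. But $\mu_1(m)=\lambda_1-a<0$ at $t=0$, and $\mu_1(m)>0$ at $t=t_*$ by stability of $v_a$. Thus $c(t)$ is strictly monotone near both endpoints. Being positive in between, it takes every small positive value exactly twice.
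\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{C1.1}}]
As $a\downarrow\lambda_1$ we have $K\to0$ and $c_\circ\le c^*\to0$. So eventually $f_{ss}+ch_{ss}>0$ on $\bar D\times[0,K]$ for all $c\in(0,c_\circ]$, and Theorem~\ref{T1.1}(iii) applies.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T1.2}}]
The first inequality in \eqref{bounds} is Theorem~\ref{T2.1}(i), and the last one is the max-min principle. Let $\lambda$ be the minimum in \eqref{bounds}. A minimizer $w$ satisfies $Lw=\lambda w-\gamma h$ weakly for some $\gamma$, so it lies in $\cX$ by Lemma~\ref{L2.1}(ii). Since $\int hw=0$, Theorem~\ref{T2.1}(ii) forces $\lambda\ge\Lambda(h)$.

For (iii), take $w\in\cC_c^\infty(D)$ with Rayleigh quotient close to $\lambda_1$, take $h$ supported in $D\setminus\operatorname{supp}w$, and use \eqref{bounds}. Part (i) follows from Lemma~\ref{L3.4}, because $h_1=0$ and \eqref{cond} reads $a\le\Lambda(h)$.

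We turn to (ii). Let $m$ be given by Theorem~\ref{T2.1}(iii) with $g=h$, and let $q_0=a-\esssup m>0$. Choose smooth functions $b_n$ with $q_0\le b_n\le\norm{a-m}$ and $b_n\to a-m$ a.e. Set
$$f_n(x,s)=b_n(x)s^{1+1/n}.$$
These functions satisfy \eqref{F}. Below, $n$ is large and constants do not depend on $n$.

{\bf Step 1.} We show that $c_\circ\ge2$ for $f=f_n$. Using the principal eigenfunction of $L-m$ as a trial function, we get $\limsup\mu_1(a-b_n)\le\mu_1(m)<0$. Lemma~\ref{L3.2} provides $\mu>0$ and uniformly bounded $\phi_n\gg0$ with $L\phi_n\le(a-b_n-\mu)\phi_n-1$. The functions $\underline u_n=2\norm h\phi_n$ satisfy $b_n\underline u_n^{1/n}\le b_n+\mu$ for large $n$. So they are subsolutions for $c=2$, and Lemma~\ref{L3.3} gives $c_\circ\geq2$. By the same lemma, there is a maximal solution $v_n$ for $c=1$, and $v_n^{1/n}\le a/q_0$.

{\bf Step 2.} Suppose that for infinitely many $n$ there is another solution $u_n$ for $c=1$. Then $w_n=v_n-u_n\gneq0$, and the bound on $v_n^{1/n}$ gives $|Lw_n|\le Cw_n$. By Lemma~\ref{L2.3}(iii), $Cw_n\ge\norm{w_n}\zeta$. The identity $\int v_nLu_n=\int u_nLv_n$ and convexity of $f_n$ yield
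$$\int hw_n=\int\big(u_nf_n(v_n)-v_nf_n(u_n)\big)\ge\int\big(u_n\partial_sf_n(u_n)-f_n(u_n)\big)w_n\ge\frac{q_0}n\int u_n^{1+1/n}w_n.$$
Dividing by $\norm{w_n}$, we obtain $\int u_n^{1+1/n}\zeta\le Cn$. Since $u_n\le1+u_n^{1+1/n}$ and $Lu_n\le au_n$, Lemma~\ref{L2.3}(ii) gives $\norm{u_n}\le Cn$.

Consequently $N_n=1\vee\norm{u_n}$ satisfies $N_n^{1/n}\to1$. The functions $z_n=u_n/N_n$ solve
$$Lz_n=az_n-N_n^{1/n}b_nz_n^{1+1/n}-h/N_n.$$
By Lemma~\ref{L2.1}, along a subsequence $1/N_n\to\gamma\in[0,1]$ and $z_n\to z\ge0$ uniformly, where $Lz=mz-\gamma h$. If $\gamma>0$, then $W=z/\gamma$ contradicts the choice of $m$. If $\gamma=0$, then $\norm z=1$ and so $\mu_1(m)=0$, again a contradiction. Hence for large $n$ there is exactly one solution for $c=1<c_\circ$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{T1.3}}]
(i) The difference $w$ of two distinct solutions satisfies $Lw=mw$ with $m<a\le\lambda_2$. By Lemma~\ref{L2.4}, $\mu_2(m)>0$. So $\mu_1(m)=0$ and $\pm w\gg0$. Step 3 in the proof of Lemma~\ref{L3.4} now excludes three solutions.

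(ii) Let $v=v_a$, so that $Lv=av-v^2$. The continuous function $t\mapsto\mu_2(a-2tv)$ is negative at $t=0$. It is positive at $t=\frac12$, because $\mu_1(a-v)=0$. So there are $t\in(0,\frac12)$ and a sign-changing $\psi\in\cX$ with $L\psi=(a-2tv)\psi$. Put
$$u_\pm=tv\pm\varepsilon\psi,\qquad h=t(1-t)v^2-\varepsilon^2\psi^2.$$
Since $|\psi|\le Cv$, these three functions are positive in $D$ for small $\varepsilon>0$. Moreover,
$$Lu_\pm=t(av-v^2)\pm\varepsilon(a-2tv)\psi=au_\pm-u_\pm^2-h.$$
The solutions $u_+$ and $u_-$ are not ordered, so the maximal solution is a third one.

(iii) We first record bounds that do not depend on $f$. Let $0<a-\lambda_1\le\kappa\int h\varphi_1/(2\norm h)$, so that Lemma~\ref{L3.4} applies. By \eqref{test}, $c(t)\norm h\le\kappa t/2$. Also $Lu(t)\le\lambda_2u(t)$. So Lemma~\ref{L2.3} gives a constant $C_1$, independent of $a$ and $f$, such that
\begin{equation}\label{two}
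u(t)\le C_1t,\qquad\text{and}\qquad u(t)\ge t\zeta/C_1\quad\text{provided } f(u(t))\le au(t)\text{ in } D.
\end{equation}

Let $\vartheta(s)=2+\sin(\log\log s)$ for $s\ge10$. As $T\to\infty$ we have $\vartheta(rT)-\vartheta(T)\to0$ locally uniformly in $r\in(0,\infty)$. Since $\zeta>0$, dominated convergence shows that for all large $T$,
\begin{equation}\label{slow}
\int|\vartheta(U)-\vartheta(T)|\,\varphi_1<\int\varphi_1\qquad\text{whenever } T\zeta/C_1\le U\le C_1T.
\end{equation}
This holds uniformly over all extensions of $\vartheta$ to $[0,10)$ with values in $[0,10]$. Choose such numbers $10<T_0<\dots<T_N$ with $\vartheta(T_i)=2+(-1)^i$, and let $R=20\vee C_1T_N$.

On $[10,R]$ the function $\rho(s)=1-\vartheta(s)/s$ takes values in $[\frac7{10},1)$. It has positive derivative, because $|s\vartheta'|<1\le\vartheta$. Since $\rho(R)<R\rho(10)$, it extends to a $\cC^1$ function on $(0,\infty)$ with $\rho'>0$ and $\rho(Rs)=R\rho(s)$. Then $f(s)=s\rho(s)$ is comparable to $s^2$ and satisfies \eqref{F}. We extend $\vartheta$ to $[0,10)$ so that $\vartheta(s)=s-f(s)$ on all of $[0,R]$.

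Let $\varepsilon=R^{-n}$ with $n$ large, and let $a_n=\lambda_1+\varepsilon$. Suppose that $0<t\le t_*\wedge\varepsilon T_N$, and put $U=u(t)/\varepsilon$. By \eqref{two}, $U\le R$. Hence $f(u(t))=\varepsilon^2f(U)\le\varepsilon u(t)$, so the lower bound in \eqref{two} holds as well. By \eqref{test},
$$c(t)\int h\varphi_1=\varepsilon^2\int\vartheta(U)\varphi_1>0.$$
As $c(t_*)=0$, this shows that $t_*>\varepsilon T_N$. By \eqref{slow}, the numbers $c(\varepsilon T_i)$ lie alternately above and below $c_n=2\varepsilon^2\int\varphi_1/\int h\varphi_1$. So $c(t)=c_n$ for at least $N$ values of $t$.
\end{proof}

\section{Proof of Theorem \ref{T1.4}}\label{S4}

In this section \eqref{S} holds, so $\beta=0$. Let $B_r$ be the ball of radius $r$ about the origin. The radius of $D$ plays no role in the argument, and we take $D=B_1$. We use three known results.

\begin{itemize}
\item[(R1)] If $D$ is a ball, every $w\in\cX$ is continuous in $\Rd$, and $w/\zeta$ extends continuously to $\bar D$. Indeed, let $\delta_D$ be the distance to $\partial D$, and let $V$ be the renewal function of the ladder-height process, which is continuous with $V(0)=0$. By \cite[Theorems~1.1 and 1.2]{KKLL}, $\norm{\cG g/V(\delta_D)}_{\cC^\alpha(D)}\le C\norm g$ for some $\alpha>0$ and all bounded continuous $g$. Also $\inf_D\zeta/V(\delta_D)>0$ by Hopf's lemma \cite{BLb}. Both are recalled in \cite[Theorems~2.1 and 2.2]{BM}. The estimate extends to $g\in L^\infty(D)$ by Lemma~\ref{L2.1}(i).
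\item[(R2)] If $F$ is locally Lipschitz and $0\lneq W\in\cX$ solves $LW=F(W)$ in $B_1$, then $W$ is radial and strictly decreasing in $|x|$ in $B_1$ \cite[Theorem~1.1]{JW}.
\item[(R3)] A Dirichlet eigenfunction in $B_r$ that is odd in $x_1$ and nonnegative in $\HH=\{x_1>0\}$ is positive in $B_r\cap\HH$ \cite[Proposition~3.6]{JW}.
\end{itemize}
The results of \cite{JW} apply because $j$ is strictly decreasing and $\int_{\Rd}j(|y|)\,\D y=\infty$.

Let $\bar x$ be the reflection of $x$ in $\partial\HH$. Let $\cO$ be the space of continuous $w\in L^2(\Rd)$ that are odd in $x_1$ and satisfy $\cE(w,w)<\infty$. We identify these functions with their restrictions to $\HH$. Thus inequalities and positive parts in $\cO$ are taken in $\HH$. On $\cO$ the form $Q=\frac12\cE$ equals
$$Q(w,\phi)=\frac12\iint_{\HH\times\HH}(w(x)-w(y))(\phi(x)-\phi(y))J(x,y)\,\D x\,\D y+2\int_\HH w\phi\,k,$$
where $J(x,y)=j(|x-y|)-j(|x-\bar y|)>0$ and $k(x)=\int_\HH j(|x-\bar y|)\,\D y$. Hence $\cO$ is a lattice, and
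\begin{equation}\label{disj}
Q(w,\phi)\le0\qquad\text{if } w,\phi\ge0\text{ and } w\phi=0.
\end{equation}
A continuous function of finite energy that vanishes outside a bounded open set $\Omega$ belongs to $\cF_\Omega$ \cite[Section~4.4]{FOT}. It can therefore be used as a test function in $\Omega$. We need a form of Kato's inequality for odd functions.

\begin{lemma}\label{L4.1}
Let $\Omega$ be a bounded open set, symmetric in $x_1$, and let $g\in L^\infty(\Omega)$. Suppose that $w\in\cO$ satisfies $w\le0$ in $\HH\setminus\Omega$, and that $Q(w,\phi)=\int_\HH g\phi$ for all $\phi\in\cO$ vanishing outside $\Omega$. Then
$$Q(w^+,\psi)\le\int_{\HH\cap\{w>0\}}g\psi\qquad\text{for all } 0\le\psi\in\cO.$$
\end{lemma}

\begin{proof}
Write $\psi=\phi_n+\chi_n$, where $\phi_n=\psi\wedge nw^+$ and $\chi_n=(\psi-nw^+)^+$. By \eqref{disj},
$$Q(w^+,\phi_n)\le Q(w,\phi_n)=\int_\HH g\phi_n\qquad\text{and}\qquad Q(\psi-nw^+,\chi_n)\ge Q(\chi_n,\chi_n).$$
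The second inequality gives $nQ(w^+,\chi_n)\le Q(\psi,\chi_n)-Q(\chi_n,\chi_n)\le\frac14Q(\psi,\psi)$. Hence $Q(w^+,\psi)\le\int_\HH g\phi_n+Q(\psi,\psi)/(4n)$, and we let $n\to\infty$.
\end{proof}

Let $\nu_r$ be the minimum of the Rayleigh quotient over functions in $\cF_{B_r}$ that are odd in $x_1$. A minimizer is a Dirichlet eigenfunction, so it lies in $\cO$ by (R1). Taking its absolute value in $\cO$ and using (R3), we obtain a minimizer $\psi_r$ that is positive in $B_r\cap\HH$. Put $\nu=\nu_1$. Then $\nu\ge\lambda_2$, and $\nu_r\to\nu$ as $r\uparrow1$ by density of $\cC_c^\infty(B_1)$.

The next lemma replaces Theorem~\ref{T2.1}(ii). It rests on the familiar idea of comparing $\partial_1u$ with odd eigenfunctions, used for the fractional Laplacian in \cite{FFTW}. We work with finite differences, since $\partial_1u$ may be singular at the boundary.

For $0<t<\frac12$ let
$$\nabla_tv(x)=v(x-te_1)-v(x+te_1),\qquad\Omega_t=(B_1+te_1)\cap(B_1-te_1),$$
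so that $B_{1-t}\subset\Omega_t\subset B_1$. If $v\in\cX$ is radial, then $\nabla_tv\in\cO$ solves $L\nabla_tv=\nabla_tLv$ weakly in $\Omega_t$. Moreover,
\begin{equation}\label{collar}
\nabla_tv(x)=v(x-te_1)\quad\text{and}\quad|x-te_1|\ge1-2t\qquad\text{for } x\in\HH\setminus\Omega_t.
\end{equation}

\begin{lemma}\label{L4.2}
Let $0\ne u\in\cX$ solve $Lu=\nu u-G(u)$, where $G$ is Lipschitz and strictly increasing on $u(\Rd)$. Then $u\gg0$ or $-u\gg0$. In particular, $\nu=\lambda_2$.
\end{lemma}

\begin{proof}
Let $\bar u(x)=u(\bar x)$. The odd function $w=u-\bar u$ satisfies
$$\nu\int w^2\le\cE(w,w)=\nu\int w^2-\int\big(G(u)-G(\bar u)\big)(u-\bar u),$$
so $w=0$. The same holds for every hyperplane through the origin. Thus $u$ is radial, and by (R1), $u/\zeta$ has a constant boundary value $\sigma$.

We claim that if $\sigma\le0$, then $u$ is nondecreasing in $|x|$. First apply Lemma~\ref{L4.1} with $\Omega=\Omega_t$, $w=-\nabla_t\zeta$, $g=0$ and $\psi=w^+$. This gives $\nabla_t\zeta\ge0$ in $\HH$. Also
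$$\int_\HH\nabla_t\zeta=\int_{\{|x_1|<t\}}\zeta\le Ct.$$
Now fix $\varepsilon>0$. Since $u-\varepsilon\zeta\le0$ near $\partial B_1$, \eqref{collar} shows that $w=\nabla_t(u-\varepsilon\zeta)$ is nonpositive in $\HH\setminus\Omega_t$ for small $t$. By Lemma~\ref{L4.1},
$$\nu\int_\HH w^+\psi_1=Q(w^+,\psi_1)\le\int_{\HH\cap\{w>0\}}\big(\nu\nabla_tu-\nabla_t[G(u)]\big)\psi_1.$$
It follows that
$$\int_{\HH\cap\{w>0\}}\nabla_t[G(u)]\,\psi_1\le\nu\varepsilon\int_\HH\psi_1\nabla_t\zeta.$$
On $\HH\cap\{w>0\}$ we have $\nabla_tu>0$, so the integrand on the left is nonnegative. On the rest of $\HH$ we have $\nabla_tu\le\varepsilon\nabla_t\zeta$, so $(\nabla_t[G(u)])^+\le C\varepsilon\nabla_t\zeta$. Altogether,
$$\int_\HH\big(\nabla_t[G(u)]\big)^+\psi_1\le C\varepsilon t\qquad\text{for small } t,$$
with $C$ independent of $\varepsilon$ and $t$. As $t\to0$, the quotient $\nabla_t[G(u)]/2t$ converges to $-\partial_1[G(u)]$ in the sense of distributions. Since $\varepsilon$ is arbitrary and $\psi_1$ is continuous and positive in $B_1\cap\HH$, we get $\partial_1[G(u)]\ge0$ there. As $G$ is strictly increasing and $u$ is radial, the claim follows.

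The function $-u$ satisfies the same hypotheses, with $-G(-s)$ in place of $G(s)$. So $u$ is nonincreasing in $|x|$ if $\sigma\ge0$. Hence $\sigma=0$ would force $u=0$. If $\sigma>0$, then $u\ge\sigma\zeta/2$ near the boundary and $u$ is radially nonincreasing, so $u\gg0$. Likewise $-u\gg0$ if $\sigma<0$.

Finally, if $\nu>\lambda_2$, we could apply this to a second eigenfunction with $G(s)=(\nu-\lambda_2)s$. That is impossible, because second eigenfunctions change sign.
\end{proof}

The equality $\nu=\lambda_2$ is known for the fractional Laplacian \cite{BBDG,FFTW}, and was recently proved for operators of the form $\Psidel$ by Kwa\'snicki and Wszo{\l}a \cite{KW}. What we need is the nonlinear statement.

\begin{proof}[{\bf Proof of Theorem~\ref{T1.4}}]
{\bf Step 1.} Let $\lambda_1<a\le\lambda_2$. Lemma~\ref{L4.2}, with $G(s)=(\nu-a)s+f(s)+c$, shows that $u\gg0$ for every $(c,u)\in\Sigma$ with $c>0$. Since $\Sigma$ is compact, $c_\circ$ is finite and there is a solution $u_\circ$ for $c=c_\circ$.

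Call a solution $(c,u)$ \emph{degenerate} if $L-a+f'(u)$ has a nontrivial kernel. By Lemma~\ref{L2.4}, this kernel is then spanned by some $\chi\gg0$. For any other $(c',v)\in\Sigma$, testing the difference of the two equations with $\chi$ gives
\begin{equation}\label{deg}
(c-c')\int\chi=\int\big(f(v)-f(u)-f'(u)(v-u)\big)\chi>0.
\end{equation}
So a degenerate solution can occur only for $c=c_\circ$, and it is then the only solution for that rate.

By the implicit function theorem, a nondegenerate solution continues uniquely to nearby values of $c$, and it stays positive because $\{u\gg0\}$ is open. Hence $u_\circ$ is degenerate, and so it is the only solution for $c=c_\circ$. Together with the compactness of $\Sigma$, this continuation also shows that the number of solutions is locally constant, hence constant, on $(0,c_\circ)$. This number is at most two by Theorem~\ref{T1.3}(i).

If $\Phi'(c_\circ,u_\circ)(\gamma,w)=0$, testing with $\chi$ gives $\gamma=0$. Then $w\in\RR\chi$, and $\int w=0$ gives $w=0$. So a curve of solutions $(c(t),u(t))$ with $\int u(t)=t$ passes through $(c_\circ,u_\circ)$. By \eqref{deg}, $c(t)<c_\circ$ on both sides of this point. Thus there are two solutions for $c$ slightly below $c_\circ$, and \eqref{E} follows.

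{\bf Step 2.} Let $a>\lambda_2$, and let $(c_n,u_n)$ be solutions with $c_n\downarrow0$. By Lemma~\ref{L3.3}, the only possible limit points of $(u_n)$ in $\cX$ are $0$ and $v_a$.

Suppose that $u_n\to0$ along a subsequence. By \eqref{test}, $c_n/\norm{u_n}$ is bounded. So along a further subsequence $u_n/\norm{u_n}$ converges uniformly to some $W\gneq0$ with $LW=aW-\gamma$, where $\gamma$ is a constant. By (R2), $\nabla_tW$ is nonnegative in $\HH$ and positive in $\HH\cap\Omega_t$. It solves $L\nabla_tW=a\nabla_tW$ in $\Omega_t\supset B_{1-t}$. Lemma~\ref{L4.1}, with $\Omega=B_{1-t}$, $w=\psi_{1-t}$ and $\psi=\nabla_tW$, gives
$$a\int_\HH\psi_{1-t}\nabla_tW=Q(\psi_{1-t},\nabla_tW)\le\nu_{1-t}\int_\HH\psi_{1-t}\nabla_tW.$$
Hence $a\le\nu_{1-t}$. Letting $t\to0$ gives $a\le\lambda_2$, a contradiction.

Therefore, for small $c$, all solutions are close to $v_a$ in $\cX$. Since $v_a$ is stable, the implicit function theorem shows that there is exactly one. In particular, \eqref{E} fails.
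\end{proof}

\end{document}
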